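\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ii}{\mathrm i}
\newcommand{\can}{\mathrm{can}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Every Closed Manifold Is a Factor of a Minimal Submanifold Embedded in a Sphere by the First Eigenfunctions}
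\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the topology of $\lambda_1$-minimal submanifolds of spheres, that is, minimal submanifolds whose coordinates are first eigenfunctions. Their induced metrics are the critical points of the normalized first eigenvalue. We prove that for every closed connected manifold $M$, the product of $M$ with suitable circles and complex flag manifolds admits a $\lambda_1$-minimal embedding. The metric along $M$ can be prescribed up to scale and an arbitrarily small error. Thus no topological obstruction to a critical metric survives such products, and every finitely presented group is a direct factor of the fundamental group of a $\lambda_1$-minimal submanifold. The main tool is a family of $\lambda_1$-minimal flag manifolds with arbitrarily unstable normal directions. A minimal submanifold can be inserted into these directions at so small a scale that it creates no low eigenvalues.
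\end{abstract}

\noindent{\bf Keywords:} Minimal embeddings; First eigenvalue; Critical metrics; Flag manifolds; Berger's problem

\noindent{\bf MSC(2020):} 53C42, 58J50, 58E11

\section{Introduction}

Takahashi's theorem \cite{Tak} turns minimal submanifolds of spheres into objects of spectral geometry. An isometric immersion of an $m$-manifold into a unit sphere is minimal exactly when its coordinates are eigenfunctions with eigenvalue $m$. If $m$ is the first positive eigenvalue, the immersion is called \emph{$\lambda_1$-minimal}.

On a closed manifold $X^m$ consider the functional
\[
\mathcal L_1(g)=\lambda_1(g)V(g)^{2/m},
\]
where $V(g)$ is the volume. El Soufi and Ilias \cite{EI00,EI08} showed that its critical points are, up to scale, the metrics induced by $\lambda_1$-minimal immersions. Such a metric maximizes $\mathcal L_1$ in its conformal class, and its volume is the conformal volume of Li and Yau \cite{LY,MR,EI86}. On surfaces one can look for critical metrics by maximizing $\mathcal L_1$. This is Berger's problem \cite{Ber}, solved for the sphere, the projective plane and the torus in \cite{Her,LY,Nad}. For $m\ge3$ the functional is unbounded \cite{CD}, and it is not known which manifolds have a critical metric.

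In dimension two there is no topological restriction. Choe and Soret \cite{CS} proved that Lawson's embedded surfaces \cite{Law} are $\lambda_1$-minimal. Recently Karpukhin, Kusner, McGrath and Stern \cite{KKMS} embedded every closed nonorientable surface in $\Sp^4$ by first eigenfunctions. In higher dimensions the standard examples have very special topology. They are the isotropy irreducible spaces \cite{Tak}, the minimal isoparametric hypersurfaces and some focal submanifolds \cite{MOU,TY}, certain flat tori, and minimal products of known examples. L\"u, Wang and Xie \cite{LWX} classified the conformally flat $\lambda_1$-minimal tori of dimensions $3$ and $4$, using a variational principle for the determinant of the flat metric.

We show that every closed manifold occurs as a factor. Write
\[
\F_{r,s}=U(rs)/U(s)^r
\]
for the manifold of orthogonal decompositions of $\C^{rs}$ into $r$ subspaces of dimension $s$. A metric $g$ is called \emph{$\varepsilon$-homothetic} to $g_0$ if $(1+\varepsilon)^{-1}cg_0<g<(1+\varepsilon)cg_0$ for some constant $c>0$.

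\begin{mainthm}\label{A}
Let $(M,g_0)$ be a closed connected Riemannian manifold and let $\varepsilon>0$. There are positive integers $d,L,r$ such that, for all sufficiently large $s$, the manifold
\[
X=M\times T^d\times(\F_{r,s})^L
\]
admits a $\lambda_1$-minimal embedding into a unit sphere. Moreover:

(1) the coordinate functions span the first eigenspace, and every other positive eigenvalue is at least $\frac32\dim X$;

(2) the induced metric on each slice $M\times\{\mathrm{pt}\}$ is $\varepsilon$-homothetic to $g_0$.
\end{mainthm}

\begin{maincor}\label{B}
The manifold $X$ carries a critical metric of $\mathcal L_1$, which maximizes $\mathcal L_1$ in its conformal class. For every finitely presented group $G$ there is a $d$ such that $G\times\mathbb Z^d$ is the fundamental group of a closed embedded $\lambda_1$-minimal submanifold of a sphere.
\end{maincor}

These statements concern the product. We do not decide whether $M$ itself has a critical metric, and we give no bounds for $d$, $L$ and $r$.

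The difficulty is the first eigenvalue. A minimal submanifold containing a complicated factor tends to be large, and then it has many eigenvalues below its dimension. The usual minimal product does not help, since it multiplies the spectrum of a factor and the dimension by the same number. The next theorem removes these low eigenvalues. Admissibility (Definition~\ref{adm}) is a nondegeneracy condition modulo a group of symmetries, and it places no restriction on $\lambda_1$.

\begin{mainthm}\label{C}
Let $\Sigma$ be an admissible minimal submanifold of a sphere in $\C^L$. There is an integer $r$ such that, for all large $s$, the manifold $\Sigma\times(\F_{r,s})^L$ has a $\lambda_1$-minimal embedding satisfying (1) of Theorem~\ref{A}. As $s\to\infty$, the metric on the slices $\Sigma\times\{\mathrm{pt}\}$ converges uniformly, after rescaling, to that of $\Sigma$.
\end{mainthm}

To prove Theorem~\ref{C} we realize $\F_{r,s}$ as the set of normal matrices whose eigenvalues are the vertices of a regular $r$-gon. For large $s$ this is a $\lambda_1$-minimal submanifold. Moving the vertices is an unstable deformation, and the largest rate of instability is $(r+1)/4$ times the first eigenvalue. We insert a small copy of $\Sigma$ into the most unstable directions. Relative to the dimension, its spectrum is then multiplied by $(r+1)/4$. For Theorem~\ref{A} it remains to construct an admissible $\Sigma$ diffeomorphic to $M\times T^d$. Here we let the determinant principle of \cite{LWX} vary over $M$, and we take for coordinates the ground states of Schr\"odinger operators localized near the points of a fine net.

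Several ingredients are borrowed. The passage to weighted minimal submanifolds is due to Hsiang and Lawson \cite{HL}; see Zhang \cite{Zh} for recent product constructions of this kind. Embedding by localized Gaussians recalls B\'erard, Besson and Gallot \cite{BBG}, the fixed background connection is DeTurck's device \cite{DeT}, and making a critical point nondegenerate by perturbation is familiar from White \cite{Wh}. The Hessian at the regular polygon is the classical one for a ring of point vortices \cite{Hav}. Proposition~\ref{flag} is an asymptotic analogue of the spectral gap theorem for the interchange process \cite{CLR}, which we do not use.

Section~\ref{s2} introduces weighted area and admissible submanifolds. Section~\ref{s3} constructs weighted minimal embeddings of an arbitrary $M$. The spectrum and the instability of the flag manifolds are computed in Section~\ref{s4}. Theorem~\ref{C} is proved in Section~\ref{s5}, and Theorem~\ref{A} and Corollary~\ref{B} in Section~\ref{s6}.

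\section{On weighted minimal submanifolds}\label{s2}

\subsection{Weighted area}

Let $\Psi$ be a smooth function on an open subset of a Euclidean space or a sphere. A closed submanifold $\Sigma$ is \emph{$\Psi$-minimal} if it is critical for $\int e^\Psi d\vol$. Equivalently $\vec H=(\nabla\Psi)^\perp$, where $\vec H$ is the trace of the second fundamental form. The second variation is the quadratic form of a self-adjoint elliptic operator on normal fields. The kernel consists of the \emph{Jacobi fields}, and $\Sigma$ is \emph{nondegenerate} if it is zero.

\begin{lemma}\label{ift}
Let $\Sigma$ be embedded and $\Psi$-minimal, and let a finite group $\Gamma$ of isometries preserve $\Sigma$ and $\Psi$. Suppose that every $\Gamma$-equivariant Jacobi field vanishes. If $\Gamma$-invariant smooth functions $\Psi_i$ converge to $\Psi$ in $C^4$ near $\Sigma$, then for large $i$ there are $\Psi_i$-minimal normal graphs over $\Sigma$ converging to $\Sigma$ in $C^2$. They are nondegenerate if $\Sigma$ is.
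\end{lemma}

\begin{proof}
The Euler--Lagrange operator maps equivariant $C^{2,\alpha}$ normal fields to equivariant $C^{0,\alpha}$ fields. Its linearization is self-adjoint and injective there, hence invertible. Apply the implicit function theorem. Nondegeneracy is an open condition.
\end{proof}

For $\Psi=-|y|^2/2$, the $\Psi$-minimal submanifolds are the \emph{self-shrinkers}. A $k$-dimensional minimal submanifold of the sphere of radius $\sqrt k$ is a self-shrinker, and conversely a self-shrinker lying in a sphere about the origin is minimal in it.

\begin{definition}\label{adm}
A closed connected embedded self-shrinker $\Sigma\subset\C^L$ lying in a sphere about the origin is \emph{admissible} if the following holds. It is invariant under a group $K$ generated by a torus $T$ of diagonal unitary matrices, some coordinate permutations normalizing $T$, and complex conjugation. Every $K$-equivariant Jacobi field of the self-shrinker $\Sigma$ vanishes.
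\end{definition}

\subsection{Families of flat tori}

Let $\Sp^{N-1}_+$ be the part of the unit sphere where all coordinates $\phi_j$ are positive, and put $p=(\phi_1^2,\dots,\phi_N^2)$. For a function $\psi$ of $p$, we say \emph{$\psi$-minimal} for $\psi\circ p$-minimal. Fix any torsion-free connection $\nabla$ on $M$. An embedding $\phi:M\to\Sp_+^{N-1}$ with induced metric $g=\phi^*\can$ is $\psi$-minimal if and only if
\begin{equation}\label{EL}
\big(g^{kl}\nabla_{kl}\phi_j-2\,\partial_j\psi(p)\,\phi_j\big)_{j=1}^N\in\R\phi+d\phi(TM)
\end{equation}
at every point. Given positive integers $\xi_{ja}$, $1\le j\le N$, $1\le a\le d$, put
\begin{equation}\label{psixi}
\psi_\xi(p)=\frac12\sum_{a=1}^d\log\sum_{j=1}^N\xi_{ja}^2\,p_j .
\end{equation}
Up to a constant, this is the logarithm of the volume of a flat torus with frequencies $\xi$ and squared amplitudes $p$. For a single torus it is the function extremized in \cite{LWX}.

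\begin{proposition}\label{lift}
Let $M^n$ be closed and connected, and let $\phi:M\to\Sp^{N-1}_+$ be a nondegenerate $\psi_\xi$-minimal embedding. Then there is an admissible $\Sigma\cong M\times T^{d+1}$ whose slices $M\times\{\mathrm{pt}\}$ are homothetic to $(M,\phi^*\can)$.
\end{proposition}

\begin{proof}
We add one coordinate and one circle, in order to avoid a Jacobi field in the radial direction. Let $l$ be a large integer, and put $\xi_{00}=l$, $\xi_{0a}=0$, $\xi_{j0}=1$ for $a,j\ge1$. For $y\in\R_+^{N+1}$ and $\theta\in T^{d+1}$ define
\[
\iota(y,\theta)=2^{-(d+1)/2}\Big(y_j\exp\big(\ii\textstyle\sum_{a=0}^d\epsilon_a\xi_{ja}\theta_a\big)\Big)_{j,\epsilon}\in\C^L ,
\]
where $0\le j\le N$ and $\epsilon\in\{\pm1\}^{d+1}$. The induced metric is $|dy|^2+\sum_a\big(\sum_j\xi_{ja}^2y_j^2\big)d\theta_a^2$. The point $\iota(y,\theta)$ determines $y$, and it determines $\theta$ modulo a finite subgroup independent of $y$. So an embedded copy of $M$ in $\R_+^{N+1}$ sweeps out an embedded copy $\Sigma$ of $M\times T^{d+1}$.

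Let $K$ be generated by the translations in $\theta$, the permutations $\epsilon\mapsto\epsilon\epsilon'$, and conjugation. The permutations and conjugation fix exactly the linear span of the points $\iota(y,0)$. Hence every $K$-equivariant normal field of $\Sigma$ comes from a variation of $y$. This applies to the gradient of the weighted area and to Jacobi fields. It therefore suffices to find a nondegenerate critical point of the weighted area of $\Sigma$ as a functional of $y:M\to\R_+^{N+1}$.

Write $y=(\sigma,\rho\phi)$, $c=l^2$ and $k=n+d$. Up to a constant factor and terms of fourth order in $d\rho,d\sigma$, this functional is
\[
\int_Me^{P(\rho,\sigma)}\Big(1+\frac{|d\rho|^2+|d\sigma|^2}{2\rho^2}\Big)e^{\psi_\xi(p)}d\vol_\phi,\qquad
P=k\log\rho+\tfrac12\log(\rho^2+c\sigma^2)-\tfrac12(\rho^2+\sigma^2).
\]
The function $P$ is critical at
\[
\rho^2=\frac{kc}{c-1},\qquad\sigma^2=1-\frac k{c-1},
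\]
where $-\Hess P$ has eigenvalues $2$ and $2-2(k+1)/c$. These constants and the given $\phi$ form a critical point, and $|y|$ is constant. The second variation is a positive multiple of the direct sum of the second variation of $\phi$ and the form
\[
\int_M\big(\rho^{-2}|d\eta|^2+\Hess P(\eta,\eta)\big)e^{\psi_\xi(p)}d\vol_\phi,\qquad\eta:M\to\R^2 .
\]
This form is degenerate only if $2kc/(c-1)$ or $2k(c-k-1)/(c-1)$ is an eigenvalue of the weighted Laplacian of $M$. That operator does not depend on $l$, and its spectrum is discrete. Both numbers tend to $2k$ as $l\to\infty$ and differ from it. So for large $l$ neither is an eigenvalue.
\end{proof}

\section{Construction of weighted minimal embeddings}\label{s3}

This section is devoted to the following statement.

\begin{theorem}\label{base}
Let $(M^n,g_0)$ be closed and connected, and let $\varepsilon>0$. There are positive integers $\xi_{ja}$ and a nondegenerate $\psi_\xi$-minimal embedding $M\to\Sp_+^{N-1}$ whose induced metric is $\varepsilon$-homothetic to $g_0$.
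\end{theorem}

We first treat a weight that is quadratic in $p$, and pass to $\psi_\xi$ at the end.

\subsection{Ground states on a large copy of $M$}

Embed $(M,g_0)$ isometrically in some $\R^D$ \cite{Nash}. Let $M_R$ be its dilate by a large factor $R$, with metric $\bar g$, Levi-Civita connection $\nabla$ and position vector $x$. Constants $C$ are independent of $R$ and of all base points. By scaling:
\begin{itemize}
\item the second fundamental form is $O(1/R)$, and $|(x-v)^\perp|\le C|x-v|^2/R$ for $x,v\in M_R$;
\item the intrinsic distance is at most $C|x-v|$, and $\vol(M_R\cap B_t(v))\le Ct^n$ for all $t>0$;
\item as $R\to\infty$, any sequence of translates $M_R-v_R$ with $v_R\in M_R$ subconverges smoothly on compact sets to an $n$-plane.
\end{itemize}

Let $U=(a,w)$ consist of a continuous symmetric contravariant $2$-tensor $a$ and a continuous map $w:M_R\to\R^D$. We write $\|U\|$ for the supremum norm. For $v\in M_R$ put
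\begin{align*}
H_v&=-\Delta+\tfrac14|x-v|^2,\qquad e_v=e^{-|x-v|^2/4},\\
B_v(U)f&=-a^{kl}\nabla_{kl}f-\tfrac14(\tr a)f+\langle w,\nabla f\rangle+\tfrac12\langle w,x-v\rangle f .
\end{align*}
With $\omega=\omega_v=(1+|x-v|^2)^{1/2}$ and $q=2n$, define
\[
\|f\|_\Y=\|\omega^{n+2}f\|_{L^q},\qquad
\|f\|_\X=\|\omega^2f\|_\Y+\|\omega\nabla f\|_\Y+\|\nabla^2f\|_\Y .
\]
Then $\|B_v(U)f\|_\Y\le C\|U\|\,\|f\|_\X$. By the Sobolev inequality,
\begin{equation}\label{sob}
\|f\|_{C^{1,1/2}(B_1(x))}\le C\,\omega_v(x)^{-n-2}\|f\|_\X .
\end{equation}

\begin{lemma}\label{gs}
For large $R$ and $\|U\|<\delta$, where $\delta>0$ is independent of $R$ and $v$, the problem
\begin{equation}\label{eig}
(H_v+B_v(U))f=\lambda f,\qquad\int(f-e_v)e_v=0
\end{equation}
has a solution $(f_v(U),\lambda_v(U))\in\X\oplus\R$ with
\[
\|f_v(U)-e_v\|_\X+|\lambda_v(U)-n/2|\le C(\|U\|+1/R).
\]
It depends smoothly on $U$, with uniformly bounded first and second derivatives. The linearization of \eqref{eig} in $(f,\lambda)$ is invertible.
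\end{lemma}

\begin{proof}
We first show that, for a fixed radius $\rho$,
\begin{equation}\label{apriori}
\|f\|_\X\le C\big(\|H_vf\|_\Y+\|f\|_{L^q(B_\rho(v))}\big).
\end{equation}
Multiply $H_vf$ by $\omega^\sigma|f|^{q-2}f$, where $\sigma=(n+4)q-2$, and integrate by parts. Since $|\Delta\omega^\sigma|\le C\omega^\sigma$,
\[
\int\omega^{\sigma+2}|f|^q\le C\int\omega^\sigma|f|^{q-1}|H_vf|+C\int\omega^\sigma|f|^q .
\]
Outside a fixed ball the last integral is absorbed by the left side. H\"older's inequality then bounds $\|\omega^2f\|_\Y$, and hence $\|\Delta f\|_\Y$, by the right side of \eqref{apriori}. Now apply the interior $L^q$ estimate on balls of radius comparable to $1/\omega$, and sum over a cover of bounded overlap. This proves \eqref{apriori}.

Next consider the operator
\[
\mathcal D_v:\X\oplus\R\to\Y\oplus\R,\qquad
\mathcal D_v(f,t)=\Big(\big(H_v-\tfrac n2\big)f-te_v,\ \int fe_v\Big).
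\]
It is Fredholm of index zero. We claim that its inverse is uniformly bounded for large $R$. Otherwise there are $R\to\infty$ and $(f_R,t_R)$ of norm one with $\mathcal D_v(f_R,t_R)\to0$. Centre at $v$ and pass to a limit in $C^1_{\rm loc}$. The limit $(f,t)$ on $\R^n$ satisfies $\mathcal D_0(f,t)=0$, and $f$ lies in the $L^2$ domain of the harmonic oscillator $H_0$. The lowest eigenvalue $n/2$ of $H_0$ is simple, with eigenfunction $e_0$. So $t=0$ and $f=0$, and \eqref{apriori} gives a contradiction.

Finally,
\[
\big(H_v-\tfrac n2\big)e_v=\big(\tfrac12\langle\vec H,x-v\rangle+\tfrac14|(x-v)^\perp|^2\big)e_v=O(1/R)\quad\text{in }\Y .
\]
The system \eqref{eig} is polynomial of degree two in $(f,\lambda,U)$, with uniformly bounded coefficients. Its derivative in $(f,\lambda)$ at $(e_v,n/2,0)$ is $\mathcal D_v$. The implicit function theorem applies with uniform constants.
\end{proof}

The same argument shows that $\mathcal D_v$ is invertible on $\R^n$. Surjectivity holds there because compactly supported smooth data have Schwartz solutions.

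Partition $M_R$ into Borel sets of diameter at most $1/R$ and positive volumes $c_1,\dots,c_N$. Choose a point $v_j$ in the $j$-th set. With $f_j=f_{v_j}(U)$ put
\begin{equation}\label{phi}
S=\sum_jc_jf_j^2,\qquad\phi_j=\sqrt{c_j/S}\,f_j ,
\end{equation}
\begin{equation}\label{G}
\G(U)=\Big((4\phi^*\can)^{-1}-\bar g^{-1},\ \sum_j\phi_j^2\,(v_j-x)\Big).
\end{equation}
We will solve $U=\G(U)$. In terms of $\mathsf T=\sum c_j\,df_j\otimes df_j$ and $\mathsf V=\sum c_jf_j^2(v_j-x)$,
\begin{equation}\label{STV}
4\phi^*\can=\frac{4\mathsf T}S-\frac{dS\otimes dS}{S^2},\qquad\sum_j\phi_j^2(v_j-x)=\frac{\mathsf V}S .
\end{equation}

By \eqref{sob} and the volume bound, the sums $S,\mathsf T,\mathsf V$ converge uniformly and have uniformly small tails. If each $f_j$ is replaced by $e_{v_j}$, they are Riemann sums for Gaussian integrals. Hence, up to errors $O(\|U\|)+o(1)$ as $R\to\infty$,
\begin{equation}\label{approx}
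S\approx(2\pi)^{n/2}\ \text{ in }C^1,\qquad\mathsf V\approx0\ \text{ in }C^1,\qquad4\mathsf T\approx(2\pi)^{n/2}\bar g\ \text{ in }C^0 .
\end{equation}
So, after decreasing $\delta$, $\G$ is a smooth map from $\{\|U\|<\delta\}$ into $C^{0,1/2}$. Its first two derivatives are uniformly bounded, and $\|\G(0)\|\to0$.

\subsection{The linearized equation}

\begin{lemma}\label{lin}
For large $R$ the operator $I-D\G(0)$ is invertible on $C^0$, with uniformly bounded inverse.
\end{lemma}

\begin{proof}
\emph{Reduction to $\R^n$.} The operator $D\G(0)$ is compact, so a uniform lower bound suffices. Suppose that $\|U_R\|=1$ and $U_R-D\G(0)U_R\to0$ along some $R\to\infty$. Centre at a maximum point of $|U_R|$. Since $D\G(0)U_R$ is bounded in $C^{0,1/2}$, a subsequence of $U_R$ converges locally uniformly to a bounded continuous $U=(a,w)\ne0$ on $\R^n$.

Let $v_R\to v\in\R^n$. The derivative of $(f_{v_R},\lambda_{v_R})$ in the direction $U_R$ is bounded in $\X\oplus\R$. Every limit of it solves
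\begin{equation}\label{flat}
\mathcal D_v(\dot f_v,\dot\lambda_v)=(-B_v(U)e_v,0)\qquad\text{on }\R^n .
\end{equation}
The solution is unique, so these derivatives converge in $C^1_{\rm loc}$. By \eqref{sob} and dominated convergence, $U=\mathcal TU$. Here $\mathcal TU$ is the first variation of \eqref{G} at $f_v=e_v$ in the direction $\dot f_v$, with sums over $j$ replaced by integrals over $v\in\R^n$. The same argument shows that $\mathcal T$ is continuous under bounded locally uniform convergence.

Put $z=x-v$. A direct computation gives
\[
B_v(U)e_v=-\tfrac14\big(a(z,z)-\tr a\big)e_v ,
\]
because the two terms containing $w$ cancel. Thus $\mathcal TU$ depends only on $a$. Let $\mathcal T_1a$ be its first component. It suffices to show that $a=\mathcal T_1a$ forces $a=0$.

\emph{The symbol.} Let $\E$ denote expectation for a standard Gaussian vector $z$, and let $\mathcal N=-\Delta+z\cdot\nabla$. Write $\dot f_v=\chi_ve_v$. Then $\chi_v$ has mean zero, and $\mathcal N\chi_v$ is the mean-zero part of $\frac14(a(z,z)-\tr a)$. By \eqref{STV},
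\[
(\mathcal T_1a)_{kl}(x)=-2\,\E\big[(z_kz_l-\delta_{kl})\chi_v-z_k\partial_l\chi_v-z_l\partial_k\chi_v\big],
\]
where $\chi_v$ and its $x$-derivatives are evaluated at $x$, and $v=x-z$.

Take $a=e^{\ii\zeta\cdot x}A$ with $A$ constant. Then $\chi_v=e^{\ii\zeta\cdot v}\chi(z)$, where $\mathcal N\chi$ is the mean-zero part of $\frac14e^{\ii\zeta\cdot z}(A(z,z)-\tr A)$. Gaussian integration by parts gives $\mathcal T_1a=e^{\ii\zeta\cdot x}\,\mathsf m(\zeta)A$, with
\[
\mathsf m(\zeta)A=2\,\E\big[e^{-\ii\zeta\cdot z}\,t(z)\chi(z)\big],\qquad t(z)=z\otimes z-I+\ii(\zeta\otimes z+z\otimes\zeta).
\]
Let $z,z'$ be standard Gaussian vectors with correlation $\rho$. Mehler's formula for $\mathcal N^{-1}$ gives
\[
\mathsf m(\zeta)A=\frac12\int_0^1\big(F(\rho)-F(0)\big)\frac{d\rho}\rho,\qquad
F(\rho)=\E\big[e^{\ii\zeta\cdot(z'-z)}\,t(z)\,(A(z',z')-\tr A)\big].
\]
Put $\tau=1-\rho$ and $\mu=|\zeta|^2$. The exponential contributes the factor $e^{-\mu\tau}$ and shifts $(z,z')$ to $(z-\ii\tau\zeta,z'+\ii\tau\zeta)$. Hence
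\[
F(\rho)=e^{-\mu\tau}\Big[2\rho^2A-2\rho^2\tau(\zeta\otimes A\zeta+A\zeta\otimes\zeta)-\tau^2(1-\rho^2)A(\zeta,\zeta)\,\zeta\otimes\zeta\Big].
\]
In particular $\mathsf m$ is smooth in $\zeta$. It acts by scalars on the transverse, mixed and longitudinal tensors. These scalars are, respectively,
\begin{gather*}
\int_0^1\rho e^{-\mu\tau}d\rho,\qquad\int_0^1\rho(1-\mu\tau)e^{-\mu\tau}d\rho,\\
\int_0^1\rho(1-2\mu\tau)e^{-\mu\tau}d\rho+\frac{\mu^2}2\int_0^1\big(e^{-\mu}-\tau^2(1-\rho^2)e^{-\mu\tau}\big)\frac{d\rho}\rho .
\end{gather*}
The first two are at most $\frac12$. Since $e^{-\mu\tau}\ge e^{-\mu}$, the third is at most
\[
\frac12+\frac{\mu^2e^{-\mu}}2\int_0^1(2-2\rho^2+\rho^3)\,d\rho\le\frac12+\frac{19}{6e^2}<1 .
\]
So $I-\mathsf m(\zeta)$ is invertible for every $\zeta$.

By the continuity of $\mathcal T$ noted above, $\widehat{\mathcal T_1a}=\mathsf m\,\hat a$ holds for Schwartz $a$, and then for bounded continuous $a$ in the sense of distributions. Thus $a=\mathcal T_1a$ implies $\hat a=0$. Then $U=\mathcal TU=0$, a contradiction.
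\end{proof}

\subsection{Embeddings for a quadratic weight}

Let $\mathbb B\subset\R^N$ be the closed ball of radius $2$. It contains all values of $p$.

\begin{proposition}\label{quad}
For large $R$ there are a neighbourhood $\mathcal O$ of $0$ in $C^4(\mathbb B)$ and $C^1$ maps
\[
\mathcal O\ni\psi'\longmapsto\phi[\psi']\in C^2(M,\Sp_+^{N-1}),\qquad\mathcal O\ni\psi'\longmapsto\ell[\psi']\in\R^N
\]
with the following properties.

(1) $\phi[\psi']$ is an embedding, its metric is $\varepsilon$-homothetic to $g_0$, and it is $\psi$-minimal for
\begin{equation}\label{psi}
\psi(p)=\langle\ell[\psi'],p\rangle-\tfrac12\Big|\sum_jp_jv_j\Big|^2+\psi'(p).
\end{equation}

(2) If $dF=0$ along $p(\phi[0](M))$, both maps have zero derivative at $0$ in the direction $F$.
\end{proposition}

\begin{proof}
Lemma~\ref{lin} and the bounds on $\G$ give a solution of $U=\G(U)$ with $\|U\|\to0$ as $R\to\infty$, at which $I-D\G(U)$ is invertible. This solution is H\"older continuous. Schauder estimates and \eqref{STV} then gain one derivative at a time, so it is smooth.

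Each $f_j$ is positive. On a large fixed ball about $v_j$ this holds because $f_j$ is close to $e_{v_j}$. Outside that ball the zeroth order coefficient of $H_{v_j}+B_{v_j}(U)-\lambda_{v_j}$ is positive, and the maximum principle applies.

The equation $U=\G(U)$ says that
\begin{equation}\label{fix}
(\phi^*\can)^{-1}=4(\bar g^{-1}+a),\qquad u:=\sum_jp_jv_j=x+w .
\end{equation}
The first identity gives the assertion on the metric. By \eqref{approx}, $w$ is small in $C^1$. Since intrinsic and extrinsic distances are comparable, $u$ is an embedding. Therefore so is $\phi$.

Now fix $R$. Consider the system for $U\in C^{0,1/2}$ and $(f_j,\lambda_j)\in C^{2,1/2}\oplus\R$ formed by the equations
\begin{equation}\label{sys}
\big(H_{v_j}+B_{v_j}(U)+\tfrac12\partial_j\psi'(p)\big)f_j=\lambda_jf_j,\qquad\int(f_j-e_{v_j})e_{v_j}=0,
\end{equation}
together with \eqref{fix}, where $\phi$ is given by \eqref{phi}. We have a solution for $\psi'=0$. In the linearization at this solution, Lemma~\ref{gs} and Schauder estimates let us eliminate the variations of $(f_j,\lambda_j)$. What remains is $I-D\G(U)$. It is invertible on $C^{0,1/2}$, because it is invertible on $C^0$ and $D\G(U)$ maps $C^0$ into $C^{0,1/2}$. The implicit function theorem gives solutions depending in a $C^1$ way on small $\psi'$. The system involves $\psi'$ only through $d\psi'\circ p$, which proves (2).

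It remains to check \eqref{EL}. Put $\ell_j=\frac12|v_j|^2-2\lambda_j$. For the weight \eqref{psi},
\[
2\partial_j\psi=|u-v_j|^2-4\lambda_j+2\partial_j\psi'-|u|^2 .
\]
On the other hand, with $g=\phi^*\can$, \eqref{fix} gives
\[
4(H_v+B_v(U))=-g^{kl}\nabla_{kl}+|u-v|^2+4\langle w,\nabla\,\cdot\,\rangle-\tr a-|w|^2 .
\]
The last three terms do not depend on $v$. So \eqref{sys} shows that $\mathbf f=(\sqrt{c_j}f_j)_j$ satisfies
\[
\big(g^{kl}\nabla_{kl}\mathbf f_j-2\partial_j\psi(p)\,\mathbf f_j\big)_j\in\R\mathbf f+d\mathbf f(TM).
\]
This condition is unchanged when $\mathbf f$ is multiplied by a positive function. Since $\phi=S^{-1/2}\mathbf f$, we obtain \eqref{EL}.
\end{proof}

\subsection{Nondegeneracy and integer frequencies}

\begin{proof}[Proof of Theorem~\ref{base}]
Write the image of $\phi[\psi']$ as a normal graph over that of $\phi[0]$. This costs one derivative, so the graph function is a $C^1$ function of $\psi'$ with values in $C^1$. Let $Q_{\psi'}$ be the second variation, at this graph, of the area weighted by \eqref{psi}. It is a bounded form on the $H^1$ normal fields of $\phi[0]$, and it is a $C^1$ function of $\psi'$. Near $\psi'=0$, G\aa rding's inequality gives $\|\eta\|_{H^1}\le C\|\eta\|_{L^2}$ on $\ker Q_{\psi'}$.

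Choose a smooth $F_0$ such that, near $\phi[0](M)$, the function $F_0\circ p$ is the squared spherical distance to $\phi[0](M)$ and $F_0$ is homogeneous of degree zero. By Proposition~\ref{quad}(2),
\[
DQ_0[F_0](\eta,\eta)=2\int|\eta|^2e^\psi d\vol .
\]
By continuity, $DQ_{\psi'}[F]$ is positive definite on $\ker Q_{\psi'}$ whenever $(\psi',F)$ is close to $(0,F_0)$ in $C^4$. Adding a constant to $F$ does not change $DQ_{\psi'}[F]$ on that kernel.

Powers of linear forms span the polynomials. So $F_0$ is approximated in $C^4$, up to a constant, by a finite sum $F_1=\sum_i\alpha_i\sigma_i^{k_i+1}$ with $\sigma_i$ linear in $p$ and $k_i\ge0$. For small $h>0$ put
\[
\Theta_t=\frac12\sum_i\sum_{b=0}^{k_i}\log\big(1+(bh+t\beta_{ib})\sigma_i\big),\qquad
\beta_{ib}=\frac{2\alpha_i(-1)^b}{k_i!\,h^{k_i}}\binom{k_i}b .
\]
The partial fraction expansion of $\prod_b(1+bh\sigma)^{-1}$ gives
\[
\dot\Theta_0=\sum_i\frac{\alpha_i\sigma_i^{k_i+1}}{\prod_{b=1}^{k_i}(1+bh\sigma_i)} .
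\]
Thus $\Theta_0\to0$ and $\dot\Theta_0\to F_1$ as $h\to0$. Fix $h$ so small that the derivative $\dot Q$ of $Q_t:=Q_{\Theta_t}$ at $t=0$ is positive definite on $\ker Q_{\Theta_0}$.

Then $Q_t$ is nondegenerate for small $t\neq0$. Otherwise unit vectors $\eta_t\in\ker Q_t$ would subconverge in $H^1$ to a unit vector $\eta\in\ker Q_{\Theta_0}$. We would get $0=Q_t(\eta_t,\eta)=t\dot Q(\eta,\eta)+o(t)$, which is impossible.

We now have a nondegenerate $\psi$-minimal embedding, where $\psi$ is given by \eqref{psi} with $\psi'=\Theta_t$. For any linear form $\sigma$, as the integer $k$ tends to infinity,
\[
\frac k2\log\Big(1+\frac{2\sigma}k\Big)\to\sigma,\qquad
\frac k2\log\Big(1+\frac\sigma{\sqrt k}\Big)+\frac k2\log\Big(1-\frac\sigma{\sqrt k}\Big)\to-\frac{\sigma^2}2
\]
smoothly. On the simplex $\sum p_j=1$, each function $1+\sigma$ with $\sigma$ small has the form $\langle b,p\rangle$ with all $b_j>0$. So there $\psi$ is a smooth limit of finite sums $\frac12\sum_a\log\langle b_a,p\rangle$. Each $b_a$ is a limit of multiples of vectors whose entries are squares of positive integers. Hence $\psi$ is a smooth limit of functions $\psi_\xi+\text{const}$, and Lemma~\ref{ift} completes the proof.
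\end{proof}

\section{Flag manifolds over a regular polygon}\label{s4}

\subsection{The first eigenvalue}

Regard $\F=\F_{r,s}$ as the set of tuples $P=(P_j)_{j\in\mathbb Z/r}$ of orthogonal projections of rank $s$ in $\C^{rs}$ with $\sum P_j=I$. For $z\in\C^r$ put
\[
Z(z,P)=s^{-1/2}\sum_jz_jP_j\in\End(\C^{rs}).
\]
With the Hilbert--Schmidt norm, $|Z|=|z|$. A tangent vector to $\F$ is given by a skew-Hermitian matrix with off-diagonal blocks $Y_{jl}=P_jYP_l$. Where the $z_j$ are distinct, $Z$ induces the metric
\begin{equation}\label{metric}
|dz|^2+g_z,\qquad g_z=\frac2s\sum_{j<l}|z_j-z_l|^2\,|Y_{jl}|^2 .
\end{equation}
The volume form of $g_z$ is $\prod_{j<l}|z_j-z_l|^{2s^2}$ times a fixed invariant form. Its Laplacian is
\begin{equation}\label{lapz}
\Delta_z=\frac s2\sum_{j<l}\frac{\Omega_{jl}}{|z_j-z_l|^2},\qquad\Omega_{jl}=\sum Y^2 .
\end{equation}
Here $Y$ runs over $E_{ab}-E_{ba}$ and $\ii(E_{ab}+E_{ba})$, with $a$ in the $j$-th block and $b$ in the $l$-th block of a basis adapted to $P$. For these $Y$ we have $[Y,P_l]=-[Y,P_j]$, and $Y$ commutes with the other projections. Direct computation gives
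\begin{equation}\label{omega}
\Omega_{jl}P_j=-4s(P_j-P_l),\qquad\sum_Y[Y,P_j]\otimes[Y,P_j]=2\,\mathsf S\,(P_j\otimes P_l+P_l\otimes P_j),
\end{equation}
where $\mathsf S$ exchanges the two tensor factors. In particular
\begin{equation}\label{deg1}
\Delta_z\sum_jc_jP_j=-2s^2\sum_j(\Lambda^zc)_jP_j,\qquad(\Lambda^zc)_j=\sum_{l\ne j}\frac{c_j-c_l}{|z_j-z_l|^2}.
\end{equation}

Let $\varpi=e^{2\pi\ii/r}$, $z^0=(\varpi^j)_j$ and $\Lambda=\Lambda^{z^0}$. The vector $(\varpi^{jk})_j$ is an eigenvector of $\Lambda$, with eigenvalue
\begin{equation}\label{Lk}
\Lambda_k=\frac12\sum_{j=1}^{r-1}\frac{\sin^2(\pi jk/r)}{\sin^2(\pi j/r)}=\frac{k(r-k)}2,\qquad0\le k\le r-1 .
\end{equation}
The sum is evaluated by Parseval's identity for the indicator function of $k$ consecutive residues. Put
\[
\kappa=2s^2\Lambda_1=s^2(r-1).
\]

\begin{proposition}\label{flag}
Fix $r\ge7$. For all large $s$, the first eigenvalue of $(\F_{r,s},g_{z^0})$ is $\kappa$, with multiplicity $2(r^2s^2-1)$. All other positive eigenvalues are at least $\frac53\kappa$.
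\end{proposition}

\begin{proof}
Let $H=U(s)^r$. By Frobenius reciprocity, the spectrum is that of \eqref{lapz} on the spaces $V_\nu^H$, where $V_\nu$ runs over the irreducible representations of $U(rs)$. Each eigenvalue is repeated $\dim V_\nu$ times. If $V_\nu^H\neq0$, the highest weight satisfies $\sum\nu_a=0$. Put $k=\frac12\sum|\nu_a|$. Then $V_\nu$ occurs in $\mathcal E_k=\End(\C^{rs})^{\otimes k}$. It does not occur in $\mathcal E_{k-1}$, where $\nu$ is not a weight.

\emph{The case $k=1$.} Here $V_\nu$ is the adjoint representation, and $V_\nu^H=\{\sum c_jP_j:\sum c_j=0\}$. By \eqref{deg1} the eigenvalues are $2s^2\Lambda_1,\dots,2s^2\Lambda_{r-1}$. Two of them equal $\kappa$. The others are at least $2s^2(r-2)\ge\frac53\kappa$.

\emph{The case $k\ge8$.} On $V_\nu^H$ the operator $-\frac12\sum\Omega_{jl}$ is the Casimir operator, with eigenvalue
\[
\sum_a\nu_a^2+\sum_{a<b}|\nu_a-\nu_b|\ \ge\ \frac12\sum_a\Big|\sum_b(\nu_a-\nu_b)\Big|=rsk .
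\]
Each $-\Omega_{jl}$ is nonnegative and $|z^0_j-z^0_l|\le2$. So $-\Delta_{z^0}\ge rs^2k/4>2\kappa$.

\emph{The case $2\le k\le7$.} Let $\pi_\nu$ be the projection of $\mathcal E_k$ onto its $V_\nu$-isotypic part. By Schur--Weyl duality for each block \cite{GW}, $\mathcal E_k^H$ is spanned by the operators
\[
T(\sigma,c)=\sigma\sum c_{j_1\dots j_k}P_{j_1}\otimes\dots\otimes P_{j_k},\qquad\sigma\in S_k,\quad c\in(\C^r)^{\otimes k}.
\]
Let $\mathbf 1=(1,\dots,1)$. If $c$ has $\mathbf 1$ as one tensor factor, then $T(\sigma,c)$ lies in a copy of $\mathcal E_{k-1}$ and is killed by $\pi_\nu$. Hence $\pi_\nu T$ maps
\[
\mathcal U=\C[S_k]\otimes(\mathbf 1^\perp)^{\otimes k}
\]
onto $(\pi_\nu\mathcal E_k)^H$. The space $\mathcal U$ depends only on $r$ and $k$.

Apply \eqref{lapz} to $T(\sigma,c)$ using the Leibniz rule and \eqref{omega}. The terms in which both derivatives fall on one factor give $-2s^2T(\sigma,\Lambda^{(k)}c)$. Here $\Lambda^{(k)}$ is the sum of $k$ copies of $\Lambda$, one acting on each factor. The remaining terms are $s$ times a combination of operators $T(\sigma',c')$, with coefficients independent of $s$. Therefore $\pi_\nu T$ intertwines $-\Delta_{z^0}$ with an operator
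\[
2s^2\big(I\otimes\Lambda^{(k)}+s^{-1}\mathcal B\big)\quad\text{on }\mathcal U,
\]
where $\mathcal B$ is independent of $s$ and $\nu$. Every eigenvalue on $V_\nu^H$ is an eigenvalue of this operator. Since $\Lambda^{(k)}$ is Hermitian and at least $k\Lambda_1$ on $(\mathbf 1^\perp)^{\otimes k}$, these eigenvalues are at least $2\kappa-O(s)$. For large $s$ this exceeds $\frac53\kappa$.
\end{proof}

The case $k=1$ also shows that the real bilinear map $(c,A)\mapsto\tr(A\sum c_jP_j)$ induces an injection
\begin{equation}\label{inj}
(\R^r/\R\mathbf 1)\otimes\{\text{traceless Hermitian matrices}\}\longrightarrow C^\infty(\F).
\end{equation}

\subsection{The unstable directions}

Put
\[
W(z)=\sum_{j<l}\log|z_j-z_l|-\frac{r-1}4|z|^2 .
\]
Its gradient is $\Lambda^zz-\Lambda_1z$, so $z^0$ is a critical point.

\begin{lemma}\label{hess}
Write tangent vectors at $z^0$ as $(\varpi^j(a_j+\ii b_j))_j$ with $a,b\in\R^r$. Then
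\[
-\Hess W=\langle\Lambda b,b\rangle+(r-1)|a|^2-\langle\Lambda a,a\rangle .
\]
\end{lemma}

\begin{proof}
Put $z_j=\varpi^je^{u_j}$ with $u=a+\ii b$. Then
\[
\log|z_j-z_l|=\log2+\frac{a_j+a_l}2+\operatorname{Re}\log\sinh\Big(\frac{u_j-u_l}2+\frac{\pi\ii(j-l)}r\Big).
\]
The quadratic part of this is $\operatorname{Re}(u_j-u_l)^2/(2|z^0_j-z^0_l|^2)$. The quadratic part of $|z|^2$ is $2|a|^2$. Summing gives the formula.
\end{proof}

So the eigenvalues of $-\Hess W$ are $\Lambda_k$ (angular directions) and $r-1-\Lambda_k$ (radial directions). Let $r\ge11$ be odd. The radial eigenvalues are nonzero, since $\Lambda_k=r-1$ means $(k-2)(r-k-2)=2$, which forces $r=7$. The largest eigenvalue is
\[
\Lambda_*=\frac{r^2-1}8=\frac{r+1}4\,\Lambda_1 .
\]
Put $k_*=(r-1)/2$. We identify the eigenspace of $\Lambda_*$ isometrically with $\C$ by sending $\zeta$ to
\[
a=0,\qquad b_j=\sqrt{2/r}\,\operatorname{Im}(\zeta\varpi^{jk_*}).
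\]
The orthogonal maps
\begin{equation}\label{dih}
(z_j)\mapsto(\varpi^{-1}z_{j+1}),\qquad(z_j)\mapsto(\bar z_{-j})
\end{equation}
preserve $W$ and fix $z^0$. They generate a dihedral group, and act on this eigenspace by $\zeta\mapsto\varpi^{k_*}\zeta$ and $\zeta\mapsto\bar\zeta$. Note that $\varpi^{k_*}$ is a primitive $r$-th root of unity. The kernel of $\Hess W$ is the line $\ii\R z^0$, on which the second map acts by $-1$.

\section{Construction of $\lambda_1$-minimal embeddings}\label{s5}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Sigma\subset\C^L$, $K$ and $T$ be as in Definition~\ref{adm}.

\medskip\noindent\emph{Step 1: the choice of $r$.}
The Jacobi fields of $\Sigma$ form a finite-dimensional representation of $T$, so only finitely many weights occur. Also $\Sigma$ has only finitely many Laplace eigenvalues in $(0,1)$. Choose $r\equiv3\pmod8$, $r\ge11$, such that:
\begin{itemize}
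\item[(i)] $(r+1)\lambda_1(\Sigma)>12$;
\item[(ii)] a Jacobi field fixed by the $r$-torsion subgroup of $T$ is fixed by $T$;
\item[(iii)] if a Laplace eigenvalue in $(0,1)$ is rational with odd reduced denominator, then this denominator divides $r$.
\end{itemize}
The numbers $\Lambda_k$ are integers, and $\Lambda_*$ is odd and prime to $r$. By (iii), no ratio $\Lambda_k/\Lambda_*$ in $(0,1)$ is a Laplace eigenvalue of $\Sigma$. The ratios $(r-1-\Lambda_k)/\Lambda_*$ are nonzero and at most $8/(r+1)<\lambda_1(\Sigma)$. So they are not Laplace eigenvalues either.

\medskip\noindent\emph{Step 2: inserting $\Sigma$.}
On $E=(\C^r)^L$ put
\[
\mathbf W(z)=\sum_{\alpha=1}^LW(z^\alpha),\qquad\mathbf z^0=(z^0,\dots,z^0),\qquad A=-\Lambda_*^{-1}\Hess\mathbf W(\mathbf z^0).
\]
The eigenspace $E_1=\ker(A-I)$ is identified with $\C^L$, and we regard $\Sigma$ as a subset of it.

Let $\Gamma\subset K$ be generated by the $r$-torsion of $T$, the given permutations, and conjugation. Its action on $E_1$ extends to an orthogonal action on $E$ that preserves $\mathbf W$ and fixes $\mathbf z^0$. Indeed, multiplication of one coordinate by an $r$-th root of unity extends by a power of the first map in \eqref{dih}. Permutations extend by permuting the $L$ factors. Conjugation extends by applying the second map in \eqref{dih} to every factor.

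The submanifold $\Sigma\subset E$ is $\Psi_0$-minimal for $\Psi_0(y)=-\frac12\langle Ay,y\rangle$, and $\Psi_0$ is constant on $\Sigma$. The second variation is the direct sum of the one in $E_1$ and a positive multiple of
\[
\int_\Sigma\big(|d\eta|^2-\langle A\eta,\eta\rangle\big),\qquad\eta:\Sigma\to E_1^\perp .
\]
By (ii) and admissibility, the first summand has no nonzero $\Gamma$-equivariant Jacobi field. By Step 1, the kernel of the second consists of the constant maps into $\ker A$. Conjugation acts on these by $-1$, so no nonzero one is equivariant.

Put
\[
h=(2s^2\Lambda_*)^{-1/2},\qquad\Psi_s(y)=2s^2\big(\mathbf W(\mathbf z^0+hy)-\mathbf W(\mathbf z^0)\big).
\]
These functions are $\Gamma$-invariant and converge to $\Psi_0$ smoothly on compact sets as $s\to\infty$. Lemma~\ref{ift} gives $\Psi_s$-minimal graphs $\Sigma_s'$ converging to $\Sigma$ in $C^2$. So
\[
\Sigma_s=\mathbf z^0+h\Sigma_s'
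\]
is $2s^2\mathbf W$-minimal. By (i),
\begin{equation}\label{gap}
h^{-2}\lambda_1(\Sigma)=\frac{r+1}4\,\kappa\,\lambda_1(\Sigma)>3\kappa .
\end{equation}

\medskip\noindent\emph{Step 3: minimality.}
Let $X=\Sigma_s\times\F^L$ and $m=\dim X$. Define
\[
\mathbf Z:X\to\End(\C^{rs})^L,\qquad\mathbf Z(z,P)=\big(Z(z^\alpha,P^\alpha)\big)_{\alpha=1}^L .
\]
The eigenvalues $z_j^\alpha$ are distinct and are labelled by their proximity to $\varpi^j$. So $\mathbf Z$ determines $z$ and $P$, and by \eqref{metric} it is an embedding. The volume density of the fibres is
\[
\mathsf w(z)=\prod_\alpha\prod_{j<l}|z_j^\alpha-z_l^\alpha|^{2s^2},\qquad2s^2\mathbf W=\log\mathsf w-\frac\kappa2|z|^2 .
\]
The Laplacian of $X$ is $\Delta_{\Sigma_s}+\langle\nabla\log\mathsf w,\nabla\,\cdot\,\rangle+\sum_\alpha\Delta_{z^\alpha}$. By \eqref{deg1}, the last sum sends $\mathbf Z(z,P)$ to $-\mathbf Z(\nabla^E\log\mathsf w,P)$. Since $\Sigma_s$ is $2s^2\mathbf W$-minimal,
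\begin{equation}\label{shr}
\Delta_X\mathbf Z=\mathbf Z\big(\vec H_{\Sigma_s}-(\nabla^E\log\mathsf w)^\perp,P\big)=-\kappa\,\mathbf Z(z^\perp,P).
\end{equation}

We claim that $|z|$ is constant on $\Sigma_s$. Let $\mathcal L$ be the Laplacian of $\Sigma_s$ weighted by $e^{2s^2\mathbf W}$. Then $\mathcal Lz=2s^2\nabla^E\mathbf W$. The function $\mathsf w$ is homogeneous of degree $\dim\F^L$, so
\[
\mathcal L|z|^2=2m-2\kappa|z|^2 .
\]
On $\Sigma_s$ the weight is constant up to a factor $1+o(1)$, because $\Psi_s\to\Psi_0$ and $\Psi_0$ is constant on $\Sigma$. So the first positive eigenvalue of $-\mathcal L$ is $(1+o(1))h^{-2}\lambda_1(\Sigma)$. By \eqref{gap} it exceeds $2\kappa$ for large $s$. Hence $|z|^2\equiv m/\kappa$.

Now $z^\perp=z$, and \eqref{shr} reads $\Delta_X\mathbf Z=-\kappa\mathbf Z$. By Takahashi's theorem, $\sqrt{\kappa/m}\,\mathbf Z$ is a minimal embedding into the unit sphere.

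\medskip\noindent\emph{Step 4: the first eigenvalue.}
Compare $X$ with the Riemannian product
\[
X_0=h\Sigma\times(\F,g_{z^0})^L .
\]
The graph map $h\Sigma\to\Sigma_s$ is $(1+o(1))$-bi-Lipschitz. By \eqref{metric}, so is the identity map between the fibre metrics $g_{z^0}$ and $g_{z^\alpha}$. Although the fibre dimension grows with $s$, the volume densities remain comparable. Indeed, $|z|$ is constant on $\Sigma_s$, so $\mathsf w$ is a constant multiple of $e^{2s^2\mathbf W}$ there, and this is constant up to a factor $1+o(1)$. Thus the Rayleigh quotients of $X$ and $X_0$ agree up to a factor $1+o(1)$, uniformly over all functions.

Put $J=2L(r^2s^2-1)$, and number the eigenvalues as $0=\lambda_0<\lambda_1\le\cdots$. Proposition~\ref{flag} and \eqref{gap} give $\lambda_{J+1}(X_0)\ge\frac53\kappa$. By the min-max principle,
\[
\lambda_{J+1}(X)\ge\tfrac32\kappa\qquad\text{for large }s .
\]

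On the other hand, the functions $\sum_\alpha\operatorname{Re}\tr(A^\alpha Z^\alpha)$, with $A^\alpha$ traceless complex matrices, are eigenfunctions of $X$ with eigenvalue $\kappa$. They form a space of real dimension $J$. To see this, restrict them to one fibre and apply \eqref{inj} to each factor, noting that $\mathbf 1$, $\operatorname{Re}z^\alpha$ and $\operatorname{Im}z^\alpha$ are linearly independent.

So these functions account for all of $\lambda_1(X),\dots,\lambda_J(X)$. Hence $\lambda_1(X)=\kappa$, the coordinate functions span the first eigenspace, and the next eigenvalue is at least $\frac32\kappa$. Rescaling to the unit sphere replaces $\kappa$ by $m$. The assertion on the slices follows from $\Sigma_s'\to\Sigma$.
\end{proof}

\section{Critical metrics with an arbitrary factor}\label{s6}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{base} gives a nondegenerate $\psi_\xi$-minimal embedding of $M$ whose metric is $\varepsilon$-homothetic to $g_0$. Proposition~\ref{lift} turns it into an admissible submanifold $\Sigma\subset\C^L$, diffeomorphic to the product of $M$ and a torus, with slices homothetic to that metric. Now apply Theorem~\ref{C}. Assertion (2) holds for large $s$, because being $\varepsilon$-homothetic to $g_0$ is an open condition in $C^0$.
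\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Let $g$ be the metric induced on $X$ by a $\lambda_1$-minimal embedding, and let $m=\dim X$. By \cite{EI08}, $g$ is critical for $\mathcal L_1$ among all metrics. By \cite{EI86}, $V(g)$ is the conformal volume of $[g]$, and
\[
\mathcal L_1(g')\le m\,V(g)^{2/m}=\mathcal L_1(g)\qquad\text{for all }g'\in[g].
\]
Every finitely presented group $G$ is the fundamental group of a closed $4$-manifold $M$. Complex flag manifolds are simply connected, so for this $M$ we have $\pi_1(X)=G\times\mathbb Z^d$.
\end{proof}

\end{document}
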